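\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{On Rank-One Perturbations and the Exact Sequence of Multiple Ground States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Agrachev's exact sequence for self-adjoint
operators filtered by the multiplicity of the lowest eigenvalue.
Rank-one perturbations supply an explicit contracting homotopy, so the
groups in the sequence never have to be computed. One argument covers
the real case modulo 2 and the Hermitian case over the integers.
\end{abstract}

\section{Introduction}

The topology of operators with multiple eigenvalues has been studied by
Arnold \cite{Ar,Ar1}, Shapiro and Vainshtein \cite{ShVa}, and Vassiliev
\cite{Va}. This note concerns a theorem of Agrachev
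\cite[Theorem~2]{Ag}, on which the homotopy invariance of his quadratic
cohomology \cite{Ag1} depends.

Let $V$ be the space of self-adjoint operators on $\mathbb R^n$ or
$\mathbb C^n$, and let $M^k\subset V$ consist of the operators whose
lowest eigenvalue has multiplicity at most $k$. The locus where the
$k$th and $(k+1)$st eigenvalues coincide has a dual cohomology class
$\Gamma_k$. Multiplication by $\Gamma_k$ maps $H^*(V,M^{k-1})$ to
$H^*(V,M^k)$, and the theorem says that these maps form an exact
sequence.

The proof in \cite{Ag}, the only earlier one we know, identifies $M^k$
up to homotopy with a Thom space over a Grassmannian. It then uses the
Leray--Hirsch theorem and the Mayer--Vietoris sequence to express the
maps in Schubert bases, and ends with the Pieri formula and a count of
dimensions. The calculation is written out in the real case.

We replace all these steps by one construction. Let $C$ be the cone of
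nonnegative operators of rank at most one whose images lie in a fixed
two-dimensional subspace. Subtracting an element of $C$ raises the
multiplicity of the ground state by at most one. Hence integration over
$C$ maps $H^*(V,M^k)$ back to $H^*(V,M^{k-1})$. The Whitney sum formula
shows that these maps are a contracting homotopy.

For example, let $n=2$. Then $-C$ projects homeomorphically onto the
quotient of $V$ by the scalar operators, and integration over it sends
$\Gamma_1$ to $1$. The same cone works for every $n$.

Two ingredients come from \cite{Ag}. One is the codimension argument
showing that the sequence is a complex (Proposition~1 below). The other
is the subtraction of a rank-one operator, controlled by interlacing,
which is used with a fixed direction in \cite[Lemma~1]{Ag}. We let the
direction run over a projective line. This was suggested by the
splitting of $H^*(U(n))$ into the cohomology of Grassmannians
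\cite{Mi}, \cite[Section~3]{Va}, and by the familiar fact that
multiplication by a generator of an exterior algebra is contracted by
the dual derivation. No result of these papers is assumed.

Section~2 sets up the notation and the classical facts we need.
Section~3 contains the theorem and its proof.

\smallskip
We use singular cohomology. For open subsets $Y,Y'$ of a space $T$, the
cup product maps $H^i(T,Y)\otimes H^j(T,Y')$ to $H^{i+j}(T,Y\cup Y')$. It
is natural, associative and graded commutative \cite[Ch.~5]{Sp}. If
$Y'\subset Y$, we use the same symbol for a class in $H^*(T,Y)$ and its
restriction to $H^*(T,Y')$.

\section{Preliminaries}

Let $n\ge2$ and let $\mathbb K$ be $\mathbb R$ or $\mathbb C$. In the
real case, $\varepsilon=2$, the coefficients are $\mathbb Z_2$, and $c$
denotes the first Stiefel--Whitney class. In the Hermitian case,
$\varepsilon=3$, the coefficients are $\mathbb Z$, and $c$ denotes the
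first Chern class. In both cases $c$ is natural and additive on direct
sums, and its value on the tautological bundle over
$\mathbb KP^1\cong S^{\varepsilon-1}$ generates
$H^{\varepsilon-1}(\mathbb KP^1)$; see \cite{MiSt}.

Write $\lambda_1(A)\le\cdots\le\lambda_n(A)$ for the eigenvalues of
$A\in V$ and $\|A\|$ for its operator norm. Put $\lambda_0=-\infty$ and
$\lambda_{n+1}=+\infty$. Weyl's interlacing inequalities
\cite[Section~4.3]{HoJo} state that if $A-A'$ is nonnegative of rank at
most one, then
\begin{equation}\label{weyl}
\lambda_j(A')\le\lambda_j(A)\le\lambda_{j+1}(A'),\qquad 0\le j\le n.
\end{equation}

For $0\le k\le n$ define the open sets
$$
M^k=\{A\in V:\lambda_1(A)<\lambda_{k+1}(A)\},\quad
\Sigma_k=\{A\in V:\lambda_k(A)<\lambda_{k+1}(A)\}.
$$
Thus $M^0=\emptyset$, $\Sigma_0=\Sigma_n=M^n=V$, and
$M^k=M^{k-1}\cup\Sigma_k$ for $k\ge1$. For $A\in\Sigma_k$, let $E^k_A$ be
the sum of the eigenspaces of $\lambda_1(A),\ldots,\lambda_k(A)$. These
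spaces form a vector bundle $\mathcal E^k$ of rank $k$ over $\Sigma_k$.
We set
$$
\Gamma_k=\delta\,c(\mathcal E^k)\in H^\varepsilon(V,\Sigma_k),
$$
where $\delta$ is the connecting homomorphism of the pair. In
particular, $\Gamma_0=0$ and $\Gamma_n=0$.

In \cite{Ag} the space $V$ is replaced by the unit ball $\mathbb B$ of
traceless operators, and $M^k,\Sigma_k$ by their intersections with
$\mathbb S=\partial\mathbb B$. This changes nothing. For
$1\le k\le n-1$, the sets $M^k$ and $\Sigma_k$ contain no scalar
operators and are invariant under $A\mapsto\alpha A+\beta I$ with
$\alpha>0$. So they deformation retract onto their intersections with
$\mathbb S$, and restriction to $\mathbb B$ identifies the relative
groups, the classes $\Gamma_k$ and the products. Note that
$M^{n-1}\cap\mathbb S=\mathbb S$.

\begin{prop}
$\Gamma_{k+1}\smile\Gamma_k=0$ for $1\le k\le n-2$.
\end{prop}
{\bf Proof.} The product lies in $H^{2\varepsilon}(V,V\setminus F)$,
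where $F=\{\lambda_k=\lambda_{k+2}\}$. We use the classical count of
parameters \cite{NeWi}. The operators whose distinct eigenvalues have
multiplicities $m_1,\ldots,m_r$ form the product of an open subset of
$\mathbb R^r$ and a flag manifold of dimension
$(\varepsilon-1)\sum_{i<j}m_im_j$. This manifold has codimension
$\sum_i\bigl(m_i-1+(\varepsilon-1)\binom{m_i}2\bigr)$ in $V$. On $F$ some
$m_i$ is at least 3, so $F$ is a finite union of submanifolds of
codimension at least $3\varepsilon-1>2\varepsilon$. A small generic
translation therefore moves any piecewise linear relative cycle of
dimension at most $2\varepsilon$ off $F$. Hence $H_i(V,V\setminus F)=0$
for $i\le2\varepsilon$, and $H^{2\varepsilon}(V,V\setminus F)=0$.
\qquad$\square$

\medskip
Fix a subspace $\mathbb K^2\subset\mathbb K^n$ and put
$$
C=\{vv^*:v\in\mathbb K^2\},\quad C_0=C\setminus\{0\},\quad
C_1=\{P\in C:\|P\|>1\}.
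$$
A nonzero $P\in C$ is determined by its norm and by the line
$\operatorname{im}P\in\mathbb KP^1$. So $C$ is homeomorphic to
$\mathbb R^\varepsilon$, with $C_1$ the exterior of the unit ball. The
lines $\operatorname{im}P$ form a bundle $\mathcal L$ over
$C_0\simeq\mathbb KP^1$, namely the tautological one. Consequently
$$
u=\delta\,c(\mathcal L)
$$
generates $H^\varepsilon(C,C_0)\cong H^\varepsilon(C,C_1)$.

Let $T=C\times V$ and let $p:T\to V$ be the projection. We also write $u$
for the pullback of $u$ to $H^\varepsilon(T,C_0\times V)$. Set
$$
\widehat M^k=(C\times M^k)\cup(C_1\times V).
$$
The K\"unneth formula for $(C,C_1)\times(V,M^k)$ gives the suspension
isomorphism
\begin{equation}\label{susp}
H^i(V,M^k)\stackrel{\cong}{\longrightarrow}
H^{i+\varepsilon}(T,\widehat M^k),\qquad \xi\mapsto u\smile p^*\xi .
\end{equation}

\section{Main Result}

For $1\le k\le n$ define
$$
\mathbf d_k:H^i(V,M^{k-1})\to H^{i+\varepsilon}(V,M^k),\qquad
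\mathbf d_k\xi=\Gamma_k\smile\xi .
$$
The last of these maps is zero, since $M^n=V$.

\begin{theorem}[Agrachev]
The sequence
$$
0\to H^*(V)\xrightarrow{\mathbf d_1}H^*(V,M^1)
\xrightarrow{\mathbf d_2}\cdots
\xrightarrow{\mathbf d_{n-1}}H^*(V,M^{n-1})\to0
$$
is exact.
\end{theorem}
{\bf Proof.} By Proposition~1 the sequence is a complex. It is therefore
enough to construct homomorphisms
$\mathbf h_k:H^i(V,M^k)\to H^{i-\varepsilon}(V,M^{k-1})$ such that
\begin{equation}\label{hom}
\mathbf h_k\mathbf d_k+\mathbf d_{k-1}\mathbf h_{k-1}=\mathrm{id}
\quad\text{on }H^*(V,M^{k-1}),\qquad 1\le k\le n,
\end{equation}
where the second summand is absent for $k=1$. Consider the map
$$
f:T\to V,\qquad f(P,A)=A-(1+2\|A\|)P.
$$
We abbreviate $f(P,A)$ to $A'$; then (\ref{weyl}) holds. For
$1\le k\le n$ put
$$
U_k=\{(P,A)\in T:\lambda_k(A')<\lambda_k(A)\}.
$$

\begin{lemma}
$\widehat M^{k-1}\subset U_k\cup f^{-1}(M^{k-1})\subset f^{-1}(M^k)$.
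\end{lemma}
{\bf Proof.} Since $\lambda_1(A')\le\lambda_k(A')\le\lambda_k(A)$, the
middle set is defined by the single inequality
$\lambda_1(A')<\lambda_k(A)$. The second inclusion now follows from
$\lambda_k(A)\le\lambda_{k+1}(A')$. For the first, if $A\in M^{k-1}$, then
$\lambda_1(A')\le\lambda_1(A)<\lambda_k(A)$. If $P\in C_1$, testing $A'$
on a unit vector of $\operatorname{im}P$ gives
$$
\lambda_1(A')<\|A\|-(1+2\|A\|)<\lambda_k(A).\eqno\square
$$

Thus $f$ maps the pair $(T,\widehat M^{k-1})$ to $(V,M^k)$. Using
(\ref{susp}), we define $\mathbf h_k$ by
\begin{equation}\label{defh}
f^*\eta=u\smile p^*(\mathbf h_k\eta)\quad\text{in }
H^*(T,\widehat M^{k-1}),\qquad \eta\in H^*(V,M^k).
\end{equation}

\begin{lemma}
The set $U_k$ lies in $f^{-1}(\Sigma_k)\cap(C_0\times\Sigma_{k-1})$, and
$$
f^*\Gamma_k=p^*\Gamma_{k-1}+u\quad\text{in }H^\varepsilon(T,U_k).
$$
\end{lemma}
{\bf Proof.} On $U_k$ we have $P\ne0$ and, by (\ref{weyl}),
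$$
\lambda_{k-1}(A)\le\lambda_k(A')<\lambda_k(A)\le\lambda_{k+1}(A').
$$
This gives the inclusion. Let $\Pi_A$ be the orthogonal projector onto
$E_A^{k-1}$, and consider the linear map
$$
E^k_{A'}\to E^{k-1}_A\oplus\operatorname{im}P,\qquad
x\mapsto(\Pi_Ax,Px).
$$
If $x$ is in its kernel, then $x\perp E_A^{k-1}$ and $Ax=A'x$, so
$$
\lambda_k(A)|x|^2\le\langle Ax,x\rangle=\langle A'x,x\rangle
\le\lambda_k(A')|x|^2 .
$$
Hence $x=0$. Both spaces have dimension $k$, so the map is an
isomorphism, and it depends continuously on $(P,A)$. Therefore
$f^*\mathcal E^k\cong p^*\mathcal E^{k-1}\oplus\mathcal L$ over $U_k$. Now
apply $c$ and then the connecting homomorphism of $(T,U_k)$.
\qquad$\square$

\medskip
Let $\xi\in H^*(V,M^{k-1})$. Multiply the identity of Lemma~2 by the
class $f^*\xi\in H^*(T,f^{-1}(M^{k-1}))$. The result holds relative to
$U_k\cup f^{-1}(M^{k-1})$, so Lemma~1 gives
\begin{equation}\label{three}
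f^*(\Gamma_k\smile\xi)=p^*\Gamma_{k-1}\smile f^*\xi+u\smile f^*\xi
\quad\text{in }H^*(T,\widehat M^{k-1}).
\end{equation}
We identify the three terms.

\medskip\noindent
{\bf 1.} By (\ref{defh}), the left-hand side is
$u\smile p^*(\mathbf h_k\mathbf d_k\xi)$.

\medskip\noindent
{\bf 2.} The first term on the right vanishes for $k=1$, as
$\Gamma_0=0$. For $k\ge2$, (\ref{defh}) gives
$f^*\xi=u\smile p^*(\mathbf h_{k-1}\xi)$ in $H^*(T,\widehat M^{k-2})$.
Multiply this by $p^*\Gamma_{k-1}$. Since
$(C\times\Sigma_{k-1})\cup\widehat M^{k-2}=\widehat M^{k-1}$, we obtain
$$
p^*\Gamma_{k-1}\smile f^*\xi
=-\,u\smile p^*(\mathbf d_{k-1}\mathbf h_{k-1}\xi)
\quad\text{in }H^*(T,\widehat M^{k-1}).
$$
The sign comes from exchanging two classes of degree $\varepsilon$:
either $\varepsilon$ is odd or the coefficients are $\mathbb Z_2$.

\medskip\noindent
{\bf 3.} The last term equals $u\smile p^*\xi$, because $f=p$ where
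$P=0$. In detail, let
$$
Z=(C_0\times V)\cup(C\times M^{k-1})\supset\widehat M^{k-1},
$$
and define $G:[0,1]\times T\to V$ by $G(t,P,A)=f(tP,A)$. Since
$G(t,0,A)=A$, we have
$$
([0,1]\times C_0\times V)\cup G^{-1}(M^{k-1})=[0,1]\times Z.
$$
So, with $u$ pulled back to $[0,1]\times T$, the product
$u\smile G^*\xi$ is a class of the pair
$([0,1]\times T,[0,1]\times Z)$. Its restrictions to $t=0$ and $t=1$ are
therefore equal in $H^*(T,Z)$. They are $u\smile p^*\xi$ and
$u\smile f^*\xi$.

\medskip
Equation (\ref{three}) now reads
$$
u\smile p^*\bigl(\mathbf h_k\mathbf d_k\xi
+\mathbf d_{k-1}\mathbf h_{k-1}\xi-\xi\bigr)=0 .
$$
Since (\ref{susp}) is injective, this is (\ref{hom}), and the theorem is
proved. \qquad$\square$

\medskip\noindent
{\bf Remark.} The proof also gives the exact sequence for quaternionic
Hermitian operators, with integer coefficients and $\varepsilon=5$. Take
for $c$ the second Chern class of the underlying complex bundle. It is
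additive because the first Chern class of a quaternionic bundle
vanishes, and on the tautological bundle it generates
$H^4(\mathbb HP^1)$. Inequalities (\ref{weyl}) follow from the minimax
principle as usual, and the rest of the argument is unchanged.

\end{document}
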